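# High-Frequency Scattering of Floquet-Bloch States to All Orders in the Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the use of periodic driving to engineer Hamiltonians for cold atoms, we ask when collisions under rapid driving can be described by a static Hamiltonian. The Floquet Fermi golden rule suggests that in general they cannot: for contact interactions in three dimensions it gives an inelastic rate that grows with frequency as $\omega^{1/2}$. We solve the high-frequency two-body problem to all orders in the interaction, for any number of internal states, and find two cases. If the scattering-length matrix stays invertible, the inelastic rate decays as $\omega^{-1/2}$, and a Hermitian effective Hamiltonian exists whose scattering-length matrix is the harmonic mean of the driven one. We prove this also in optical lattices and Raman fields, with the exact leading inelastic probability for every initial state. If a scattering length is driven through zero, the amplitude is a convergent series of integrals in complex time and the effective Hamiltonian is not Hermitian. Pairs are then ejected at a rate that stays finite as $\omega\to\infty$, and we obtain this rate and their momentum distribution in closed form.

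## I. INTRODUCTION

Optical dressing and lattice modulation are the standard ways of giving neutral atoms artificial gauge fields and topological bands [1,2]. Both rest on the expectation that a rapidly driven system behaves like a static one. Strongly correlated phases require this to hold for collisions as well, although a colliding pair can absorb quanta from the drive.

One line of work treats such collisions perturbatively. Bilitewski and Cooper [3] formulated the scattering of Floquet-Bloch states in terms of the Floquet Fermi golden rule, and related rates have been calculated and measured for several drives [4–6]. For contact interactions, Ref. [3] found that at large $\omega$ the inelastic rate tends to a constant in two dimensions and diverges in three. Its authors concluded that a static Hamiltonian does not in general describe scattering, even as $\omega\to\infty$. For a weak modulation of the inverse scattering length, the golden rule instead involves Tan's contact [7,8], which also controls the high-frequency tail of the linear response [9].

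A second line of work solves the zero-range problem with a modulated scattering length, for a single channel in free space [10–12]. Consider $a=a_0+a_m\cos\omega t$. Sykes, Landa and Petrov [11] observed that the sideband recurrence acquires propagating solutions once $a$ changes sign, and obtained scattering states only for $a_m<|a_0|$. Under the same restriction, Dauer, Pelster and Eggert [12] found the high-frequency scattering length $a_0\sqrt{1-a_m^2/a_0^2}$, with negligible loss. These are the results closest to ours.

Here we treat general waveforms and any number of coupled channels, and remove each of the two remaining restrictions. First, we allow optical lattices and Raman fields, where the relative motion does not separate. We show that the divergence in Ref. [3] is a product of the first-order approximation, and we find the law that replaces it. The error in the state is of order $\omega^{-1/4}$, which Floquet–Magnus expansions in powers of $1/\omega$ [13] cannot produce. Second, in free space we allow the scattering length to pass through zero. There a Hermitian description does fail at infinite frequency.

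Section II sets up the scattering theory, states the results for uniform dressing, and illustrates them with the toy model of Ref. [3]. Section III treats Raman coupling, optical lattices, a modulated scattering length and lower dimensions. The main results are Eqs. (11)–(14) and (18)–(19), which are proved in the appendices.

## II. FLOQUET THEORY

We consider two atoms of mass $M$ in three dimensions and set $\hbar=M=1$. The pair has finitely many internal states. We assume that a position-independent, $2\pi$-periodic rotation $\Phi(\tau)$ of these states, with $\tau=\omega t$, brings the non-interacting Hamiltonian to the form

$$H_0=\tfrac14P^2+p^2+W(\mathbf X,\mathbf r,\tau).\tag{1}$$

Here $\mathbf X$ and $\mathbf r$ are the centre-of-mass and relative coordinates. The functions $\Phi$ and $W$ are held fixed as $\omega\to\infty$, as in the toy and Raman models of Ref. [3].

The contact interaction is specified by a Hermitian scattering-length matrix $a$. In the rotating frame, the $s$-wave part of $\Psi$ obeys the Bethe–Peierls condition at $r\to0$,

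$$\Psi=\frac qr+u+o(1),\qquad u=-\alpha(\tau)\,q,\qquad \alpha=\Phi^\dagger a^{-1}\Phi .\tag{2}$$

Thus even a static interaction becomes time dependent. Rates are quoted for distinguishable atoms. Identical atoms are treated by restricting to the appropriate symmetry sector.

We write $f=\sum_nf_ne^{-in\tau}$ and $\langle f\rangle=f_0$ for periodic functions, and $\operatorname{Im}A=(A-A^\dagger)/2i$ for matrices. Constants $C$ are independent of $\omega$.

### A. Scattering theory

In this section the dressing is uniform, so that $W=h$ is a constant matrix. We fix the energy $E$ and take $\omega\ge2\|E-h\|$. The scattering state is

$$\Psi=e^{-iEt}\Big[e^{iK_0z}c+\sum_ne^{-in\tau}\frac{e^{iK_nr}}{r}q_n\Big],\qquad K_n=\sqrt{E+n\omega-h+i0},\tag{3}$$

where $c$ is a unit vector in the open channels with $n=0$. Sidebands with $n>0$ are open and those with $n<0$ are closed. Expanding at small $r$ gives $u_n=\delta_{n0}c+iK_nq_n$.

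Let $B$ be the operator that multiplies the $n$th harmonic by $B_n=iK_n^{-1}$ for $n\ne0$, with $B_0=0$. The components $n\neq0$ of Eq. (2) then read

$$q=q_0+B\alpha q .\tag{4}$$

This is a periodic form of the half-order integral equation for time-dependent contact interactions [14,15]. The component $n=0$ gives

$$q_0=-(A+iK_0)^{-1}c,\qquad A=\big\langle\alpha(1-B\alpha)^{-1}\big\rangle ,\tag{5}$$

so $A$ is the exact effective inverse scattering length.

We call a collision inelastic if it absorbs drive quanta. Changes of the dressed state within $n=0$ are already contained in Eq. (5). The outgoing flux gives the inelastic rate coefficient

$$\beta=8\pi\sum_{n>0}q_n^\dagger K_nq_n .\tag{6}$$

We now apply Parseval's identity to $\langle q^\dagger\alpha q\rangle=-\langle q^\dagger u\rangle$, using $u_0=-Aq_0$ and $q_n=-B_nu_n$ for $n\ne0$. The imaginary part is

$$q_0^\dagger(\operatorname{Im}A)q_0=\sum_{n>0}u_n^\dagger(\operatorname{Im}B_n)u_n+\langle q^\dagger(\operatorname{Im}\alpha)q\rangle .\tag{7}$$

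The sum equals $\beta/8\pi$, and the last term vanishes for Hermitian $\alpha$.

### B. High-frequency golden rule

Suppose first that $\|\alpha\|=\sup_\tau\|\alpha(\tau)\|$ is finite. This is automatic for a static, invertible $a$. On square-integrable functions $\|B\|\le\sqrt{2/\omega}$, so the geometric series in Eq. (5) converges whenever $\lambda=\|\alpha\|\sqrt{2/\omega}<1$. With $\bar\alpha=\langle\alpha\rangle$ we obtain

$$\|A-\bar\alpha\|\le\|\alpha\|\frac{\lambda}{1-\lambda}.\tag{8}$$

Keeping the next term, $\sum_n\alpha_n^\dagger B_n\alpha_n$, gives

$$A=\bar\alpha+\sum_{n>0}\frac{\alpha_n\alpha_n^\dagger+i\alpha_n^\dagger\alpha_n}{\sqrt{n\omega}}+O(\omega^{-1}).\tag{9}$$

The amplitude $q_0$ therefore tends to the static amplitude $\bar q=-(\bar\alpha+iK_0)^{-1}c$. Here and below we exclude energies at which this inverse does not exist. There are none when all channels with $n=0$ are open. Equations (7) and (9) give

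$$\beta=8\pi\sum_{n>0}\frac{|\alpha_n\bar q|^2}{\sqrt{n\omega}}+O(\omega^{-1}).\tag{10}$$

The Floquet Fermi golden rule contains the harmonics of the scattering length, multiplied by the final momentum. The exact high-frequency rate contains the harmonics of its inverse, divided by that momentum.

### C. Inelastic scattering at zero crossings

Now let $a$ itself be periodic, with eigenvalues that may pass through zero. We assume that $\alpha(\tau)$ is meromorphic near the real axis. Its real poles $\tau_1,\dots,\tau_J$ in one period are taken to be simple, with semidefinite residues $R_j$.

This is the generic situation for an analytic drive. If one eigenvalue of $a$ crosses zero with nonzero slope $a'$, then $R_j$ is the projector on its rotating-frame eigenvector, divided by $a'$. We call the crossing *upward* if $R_j\ge0$ and *downward* if $R_j\le0$. Passages through $a=\infty$ are allowed and need no special treatment.

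The zero-range model needs a prescription at a crossing, because the dimer binding energy $1/a^2$ diverges as $a\to0^+$. A similar ambiguity occurs for Robin boundary conditions that are singular at a point in space [16]. We give the scattering length a small absorptive part, $a\to a-i\delta$, and let $\delta\to0^+$ *at fixed $\omega$*. Physically, this assumes that deeply bound dimers do not return.

Let $\Gamma$ be a periodic contour close to the real axis that passes below the upward poles and above the downward poles. Appendix A defines $B$ on $\Gamma$ and proves that, for all sufficiently large $\omega$, the limits $\delta\to0^+$ of $A$ and of every $q_n$ exist, with

$$A=\sum_{m=0}^\infty\int_\Gamma\frac{d\tau}{2\pi}\,\alpha\,(B\alpha)^m .\tag{11}$$

The $m$th term is bounded by $C(C/\sqrt\omega)^m$, so the series converges. Evaluating the first term by half-residues gives $A=\bar\alpha+O(\omega^{-1/2})$, where now

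$$\bar\alpha=\mathrm{P}\!\!\int_0^{2\pi}\frac{d\tau}{2\pi}\,\alpha(\tau)+\frac i2\sum_j|R_j| .\tag{12}$$

Within this class of drives, *the effective Hamiltonian is Hermitian if and only if there is no zero crossing*.

The imaginary part in Eq. (12) does not come from absorption alone. Appendix B proves that the flux (6) of free pairs, evaluated with the limiting amplitudes, is

$$\beta=4\pi\sum_{j\ \rm up}\bar q^\dagger R_j\bar q+O(\omega^{-1/2}).\tag{13}$$

Let $\beta_{>k}$ be the part of this flux in sidebands with $n\omega>k^2$. As $\omega\to\infty$ at fixed $k/\omega$,

$$\beta_{>k}\to4\pi\sum_{j\ \rm up}\bar q^\dagger R_j\,e^{-4R_jk/\omega}\,\bar q .\tag{14}$$

For a single channel, each upward crossing thus contributes an exponential distribution of momenta. The mean relative velocity of the ejected pairs is $\tfrac12\,da/dt$, evaluated at the crossing. The number of quanta absorbed per pair grows in proportion to $\omega$, so no fixed truncation of the sidebands captures the effect.

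The rest of the total loss $8\pi\bar q^\dagger(\operatorname{Im}\bar\alpha)\bar q$ is $4\pi\sum_{j\ \rm down}\bar q^\dagger|R_j|\bar q$. It appears in no open channel, and we interpret it as the formation of deep dimers.

### D. Toy model

The toy model of Ref. [3] has $h=\Omega\sigma_x$ and $\Phi=\operatorname{diag}(1,e^{i\tau})$. Its static matrix $a$ has diagonal entries $a_\uparrow,a_\downarrow$ and off-diagonal entry $a_c$. We assume $D=a_\uparrow a_\downarrow-a_c^2\ne0$. Then $\bar\alpha=\operatorname{diag}(a_\downarrow,a_\uparrow)/D$, and the effective scattering lengths are

$$a_\uparrow^{\rm eff}=a_\uparrow-\frac{a_c^2}{a_\downarrow},\qquad a_\downarrow^{\rm eff}=a_\downarrow-\frac{a_c^2}{a_\uparrow}.\tag{15}$$

Dropping the oscillating coupling $a_c$ therefore gives the wrong limit, in agreement with Ref. [3]. A static Hamiltonian nevertheless exists, and Eq. (10) gives $\beta\simeq8\pi a_c^2|\bar q_\uparrow|^2/(D^2\sqrt\omega)$.

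The crossover from the golden rule is explicit for $\Omega=0$ and $E\to0$. An incident $\uparrow$ pair then couples only to the $\downarrow$ sideband with $n=1$. Equation (2) gives $q_1=-a_c-i\sqrt\omega\,a_\downarrow q_1$, and hence

$$\beta=\frac{8\pi a_c^2\sqrt\omega}{1+\omega a_\downarrow^2}.\tag{16}$$

The numerator is the golden-rule rate. The denominator is a final-state interaction, like the one that steepens the tails of radio-frequency spectra [17]. The limits of weak interaction and high frequency do not commute.

## III. APPLICATIONS

We now turn to drives with spatial structure, and then to a drive of the interaction itself.

### A. Raman coupling and optical lattices

#### 1. Single-particle states

Laser beams produce potentials that are finite sums of plane waves,

$$W=\sum_\nu W_\nu(\tau)\,e^{i\mathbf G_\nu\cdot\mathbf X+i\mathbf g_\nu\cdot\mathbf r},\qquad w=\sum_\nu\max_\tau\|W_\nu(\tau)\|.\tag{17}$$

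We allow any Hermitian $W$ of this form, with smooth periodic matrices $W_\nu$ of any strength. This includes Raman coupling, optical flux lattices, and lattices shaken or modulated at fixed amplitude. The Floquet-Bloch states need not be known explicitly.

For example, in the Raman model of Ref. [3] we rotate each atom by $\operatorname{diag}(1,e^{i\tau})$. Up to a constant, this leaves a static detuning and a static coupling $\tfrac12\Omega e^{2ik_rx}$.

#### 2. Two-body scattering

Let $\alpha(\tau)$ be smooth and Hermitian. We compare three evolutions of the same normalizable initial state:

- $\Psi(t)$ is the exact solution.
- $\psi(t)$ retains the full single-particle drive but has $\alpha$ replaced by $\bar\alpha$.
- $\bar\psi(t)$ is generated by the static Hamiltonian with $\bar\alpha$ and $\langle W\rangle$.

Let $\bar q(\mathbf X,t)$ be the coefficient of $1/r$ in $\bar\psi$. Appendix C proves that, for every initial state and every $t>0$,

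$$\lim_{\omega\to\infty}\|\Psi(t)-\bar\psi(t)\|=0,\tag{18}$$

$$\lim_{\omega\to\infty}\sqrt\omega\,\|\Psi(t)-\psi(t)\|^2=8\pi\sum_{n>0}\frac1{\sqrt n}\int_0^t\!dt'\!\int\!d^3X\,|\alpha_n\bar q(\mathbf X,t')|^2 .\tag{19}$$

The right side of Eq. (19) is always finite. It is a time-integrated contact, and the band structure enters only through $\bar q$. When $W$ is static in the rotating frame we have $\psi=\bar\psi$, so Eq. (19) is the exact leading error of the effective Hamiltonian.

In the Raman model, the coupling $g_c$ of Ref. [3] connects the pair states $\uparrow\uparrow$ and $\downarrow\downarrow$. The corresponding block of $a$ has the form used in Sec. II D, so Eq. (15) again gives the effective scattering lengths. Only $n=2$ contributes to Eq. (19), and

$$\|\Psi(t)-\bar\psi(t)\|^2=\frac{8\pi a_c^2}{D^2\sqrt{2\omega}}\int_0^t\!dt'\!\int\!d^3X\,|\bar q_{\uparrow\uparrow}|^2+o(\omega^{-1/2}).\tag{20}$$

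### B. Modulated scattering length

Take a single channel with $a=a_0+a_m\cos\tau$ and $E=k_0^2$. For $a_m<|a_0|$, Eq. (8) reproduces the limit found in Ref. [12].

For $a_m>|a_0|$, set $\ell=\sqrt{a_m^2-a_0^2}$. The principal value in Eq. (12) vanishes and the two residues are $\pm1/\ell$. Restoring units, we find as $\omega\to\infty$

$$a_{\rm eff}\to-i\ell,\qquad \beta\to\frac{4\pi\hbar}{M}\frac{\ell}{(1+k_0\ell)^2}.\tag{21}$$

The effective scattering length is purely imaginary, and exactly half of the loss emerges as free pairs. Raising the frequency does not remove this loss.

### C. Extension to lower dimensions

In one dimension, the even solutions of $p^2+g(\tau)\delta(x)$ behave as $q+u|x|$ with $u=gq/2$. The equation for $A$ is unchanged, with $\alpha=-g/2$. For bounded $g$ the effective coupling is therefore $\langle g\rangle$. Equation (12) applies when $g$ is driven through a pole.

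In two dimensions $\Psi\simeq-q\ln r+u$, and $\alpha=-\Phi^\dagger(\ln a)\Phi$. The small-$r$ form of the outgoing Hankel function gives $B_n=1/\ln(-ie^{\gamma_E}K_n/2)$, where $\gamma_E$ is Euler's constant. For bounded $\alpha$ the series (5) converges at large $\omega$, and $A=\bar\alpha+O(1/\ln\omega)$. The effective scattering length is now a geometric mean.

For $n>0$ we have $\ln^2\!\omega\,\operatorname{Im}B_n\to2\pi$, with a bound uniform in $n$, while $u+\alpha q_0\to0$ in mean square. Equation (7) then gives

$$\operatorname{Im}A=\frac{2\pi}{\ln^2\omega}\Big[\sum_{n>0}\alpha_n^\dagger\alpha_n+o(1)\Big].\tag{22}$$

The constant two-dimensional rate of the golden rule is thus replaced by a slow decay.

## IV. SUMMARY

We have determined the high-frequency limit of two-body Floquet scattering with contact interactions, to all orders. For an invertible scattering-length matrix a Hermitian effective Hamiltonian exists, also in optical lattices and Raman fields, and the inelastic probability falls as $\omega^{-1/2}$. This concerns amplitudes and states, since the absorbed power is at least $\omega\beta$ and still grows. If a scattering length crosses zero, the effective interaction is complex and the flux of ejected pairs remains finite.

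Real interactions have a range $r_0$. Our asymptotic regime is then $r_0\ll\sqrt{\hbar/M\omega}\ll|a|$, which requires large scattering lengths. At a crossing, the wavelength of the ejected pairs must also exceed $r_0$. The golden-rule estimates of Ref. [3] remain appropriate for $|a|\ll\sqrt{\hbar/M\omega}$.

We have not treated more than two atoms, or zero crossings in an external lattice. Position-dependent drives whose amplitude grows with $\omega$, such as the resonant superlattice of Ref. [3], also lie outside our assumptions.

## APPENDIX A: SOLUTION IN COMPLEX TIME

In this appendix we derive Eq. (11).

**The contour.** Choose $\theta_0>0$ such that $\alpha$ is meromorphic on $|\operatorname{Im}\tau|\le2\theta_0$ and has only real poles there. Let $\Gamma=\{x+i\theta(x)\}$, where $\theta$ is smooth and periodic with $|\theta|\le\theta_0$ and $|\theta'|\le1$. We take $\theta<0$ at upward poles and $\theta>0$ at downward poles. Let $\mathcal D$ be the closed region between $\Gamma$ and the real axis. Harmonics on $\Gamma$ are defined by $f_n=\int_\Gamma fe^{in\tau}d\tau/2\pi$.

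**The regularized coupling.** The replacement $a\to a-i\delta$ gives

$$\alpha_\delta=\alpha(1-i\delta\alpha)^{-1}=\frac{(1-i\delta\alpha)^{-1}-1}{i\delta}.$$

Near $\tau_j$, our choice of $\theta$ makes $\operatorname{Im}[R_j/(\tau-\tau_j)]\ge0$ in $\mathcal D$. Hence $\operatorname{Im}\alpha\ge-C$ throughout $\mathcal D$ away from the poles.

The Hermitian part of $1-i\delta\alpha$ is $1+\delta\operatorname{Im}\alpha$, which exceeds $1/2$ for small $\delta$. The meromorphic function $\alpha_\delta$ is therefore bounded on $\mathcal D$, and so has no pole there. On $\Gamma$ it tends uniformly to $\alpha$. On the real axis, $\operatorname{Im}\alpha_\delta=\delta\,\alpha_\delta^\dagger\alpha_\delta$.

**The operator $B$ on $\Gamma$.** Let $\Lambda=(E-h)/\omega$, so that $\|\Lambda\|\le1/2$, and define

$$b(\sigma)=\frac1{2\pi^{3/2}}\int_0^\infty\frac{d\xi}{\sqrt\xi}\left[\frac{i\,e^{-\Lambda\xi}}{e^{\xi+i\sigma}-1}+\frac{e^{\Lambda\xi}}{e^{\xi-i\sigma}-1}\right].$$

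This function is analytic for $0<\operatorname{Re}\sigma<2\pi$. Put $\rho=\min(\operatorname{Re}\sigma,2\pi-\operatorname{Re}\sigma)$ and suppose $|\operatorname{Im}\sigma|\le\rho$. The denominators then have modulus at least $(\xi+\rho)/C$ for $\xi\le2\pi$, and at least $e^\xi/C$ beyond. It follows that $\|b(\sigma)\|\le C\rho^{-1/2}$.

Expanding the denominators for real $\sigma$ shows that $\int_0^{2\pi}b(\sigma)e^{in\sigma}d\sigma=\sqrt\omega B_n$ for every $n$. We therefore set

$$(Bf)(\tau)=\omega^{-1/2}\int_{\tau-2\pi}^{\tau}b(\tau-\tau')f(\tau')\,d\tau',$$

with the integral taken along $\Gamma$. Since $|\theta'|\le1$, the bound on $b$ applies, and $\|B\|\le C\omega^{-1/2}$ on continuous periodic functions with the supremum norm. By Cauchy's theorem, $Be^{-in\tau}=B_ne^{-in\tau}$ holds on $\Gamma$ too.

**Equivalence of the contours.** Fix a small $\delta>0$ and consider $q=(1-\zeta B\alpha_\delta)^{-1}q_0$ and $u=-\alpha_\delta q$, with a complex parameter $\zeta$.

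On the real axis $B$ is compact on $L^2$, so the harmonics of $q$ and $u$ are meromorphic in $\zeta$. They are regular at $\zeta=1$. Indeed, a solution of $q=B\alpha_\delta q$ has $q_0=0$. Equation (7) then forces $\delta\langle|u|^2\rangle=0$, so $q=-Bu=0$.

On $\Gamma$, the geometric series converges for $|\zeta|<2$ once $\omega$ is large, uniformly in small $\delta$.

The Taylor coefficients in $\zeta$ of all harmonics agree on the two contours. This is immediate if $\alpha_\delta$ is replaced by a trigonometric polynomial. In the variable $e^{-i\tau}$, the complement of $\mathcal D$ has two components, containing $0$ and $\infty$. By Runge's theorem, $\alpha_\delta$ is therefore a uniform limit of such polynomials on $\mathcal D$, and the agreement passes to the limit.

By analytic continuation the harmonics agree at $\zeta=1$. On $\Gamma$ we may now let $\delta\to0$ in the uniformly convergent series. This proves Eq. (11) and the convergence of every $q_n$ and $u_n$. The relations $u_n=iK_nq_n$ for $n\ne0$ persist in the limit.

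## APPENDIX B: FLUX OF EJECTED PAIRS

In this appendix we derive Eqs. (13) and (14). We put $\epsilon=\omega^{-1/2}$ and, by linearity, normalize $|q_0|=1$.

**Preliminary bounds.** Appendix A gives $q=q_0+O(\epsilon)$ uniformly on $\Gamma$. Equation (7) at $\delta>0$ and Fatou's lemma show that the limiting $\beta$ is bounded. Hence

$$|q_n|\le C\epsilon\,e^{\theta_0|n|}\quad(n\ne0),\qquad\sum_{n>0}\sqrt n\,|q_n|^2\le C\epsilon .\tag{B1}$$

Write

$$\alpha=\alpha^{\rm r}+\tfrac12\sum_jR_j\cot\frac{\tau-\tau_j}{2}.$$

The function $\alpha^{\rm r}$ is Hermitian on the real axis, and its harmonics obey $\|\alpha^{\rm r}_n\|\le Ce^{-2\theta_0|n|}$.

For $n>0$ let $v_n=\sum_m\alpha^{\rm r}_{n-m}q_m$. The terms with $m>0$ define a bounded Hermitian operator on square-summable sequences. By Eq. (B1), the terms with $m\le0$ sum to $O(e^{-2\theta_0n})$. It follows that

$$\sum_{n>0}|v_n|^2\le C,\qquad\operatorname{Im}\sum_{n>0}q_n^\dagger v_n=O(\epsilon).\tag{B2}$$

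**Total flux.** Define

$$y_{j,n}=\int_\Gamma\frac{d\tau}{2\pi}\,\frac{e^{in(\tau-\tau_j)}\,q(\tau)}{1-e^{-i(\tau-\tau_j)}} .$$

To evaluate $y_{j,0}$, replace $q$ by $q_0$ and move the contour to infinity, away from $\tau_j$. This gives $y_{j,0}=q_0+O(\epsilon)$ for an upward pole and $y_{j,0}=O(\epsilon)$ for a downward pole.

The definition of $y_{j,n}$ and the boundary condition $u=-\alpha q$ give, for $n>0$,

$$y_{j,n}-y_{j,n-1}=e^{-in\tau_j}q_n,\qquad K_nq_n=iv_n-\tfrac12\sum_je^{in\tau_j}R_j(y_{j,n}+y_{j,n-1}).\tag{B3}$$

Multiply the second relation by $q_n^\dagger$ and take the real part. With $I_n=\tfrac12\sum_jy_{j,n}^\dagger R_jy_{j,n}$, the result is

$$q_n^\dagger K_nq_n=I_{n-1}-I_n-\operatorname{Im}q_n^\dagger v_n .$$

We claim that, at fixed $\omega$, $I_L\to0$ along a sequence $L\to\infty$. The sum $\sum_{n>0}n^{-1/2}|K_nq_n|^2$ is finite. There are therefore arbitrarily distant blocks $L\le n<L+J$ on which $K_nq_n$ is arbitrarily small. Since $q_n$ and $v_n$ tend to zero, Eq. (B3) gives along these blocks

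$$\sum_je^{il\tau_j}\,e^{iL\tau_j}R_jy_{j,L}\to0,\qquad l=0,\dots,J-1.$$

The Vandermonde matrix $e^{il\tau_j}$ is invertible, so each $R_jy_{j,L}\to0$. The claim follows because $|y^\dagger R_jy|\le C|R_jy|^2$.

Summing over $n$ now gives, for every $N\ge0$,

$$\sum_{n>N}q_n^\dagger K_nq_n=I_N-\operatorname{Im}\sum_{n>N}q_n^\dagger v_n .\tag{B4}$$

For $N=0$ this proves Eq. (13), by Eq. (B2), the values of $y_{j,0}$, and $q_0=\bar q+O(\epsilon)$.

**Momentum distribution.** The last term of Eq. (B4) is $O(\epsilon^{1/2})$ uniformly in $N$, by Eqs. (B1), (B2) and the Cauchy–Schwarz inequality. It remains to find $I_N$ for $N=\lfloor k^2/\omega\rfloor$.

Let $\Delta_n=(n\omega)^{-1/2}$ and $s_n=\sum_{m=1}^n\Delta_m$, so that $s_N\to2k/\omega$. We have $K_n^{-1}=\Delta_n+O(\Delta_n^3)$. Equation (B3) and the discrete Gronwall inequality bound all $y_{j,n}$ uniformly for $n\le N$. Their increments are then $O(\Delta_n)$, and

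$$y_{j,n}-y_{j,n-1}=-\Delta_n\sum_le^{in(\tau_l-\tau_j)}R_ly_{l,n-1}+O(\Delta_n^2+\Delta_n|v_n|).$$

Since $\sum_{n\le N}\Delta_n^2=O(\omega^{-1}\ln\omega)$, the errors sum to $o(1)$.

For $l\ne j$ the phase factors have bounded partial sums. The sequence $\Delta_ny_{l,n-1}$ has size and total variation $O(\epsilon)$. Summation by parts shows that these terms contribute $O(\epsilon)$.

What remains is the Euler scheme for $dy_j/ds=-R_jy_j$, with accumulated error $o(1)$ uniformly for $n\le N$. Gronwall's inequality gives $y_{j,N}=e^{-R_js_N}y_{j,0}+o(1)$. Substituting into Eq. (B4) proves Eq. (14).

## APPENDIX C: DYNAMICS IN LASER POTENTIALS

In this appendix we derive Eqs. (18) and (19).

**Integral equation.** Let $T\Psi=\sqrt{4\pi}\,q$. Let $H_u$ be $p^2$ with $\alpha=0$, which is the Neumann condition on the $s$-wave part of $r\Psi$. The Hamiltonian is the quadratic form $P^2/4+H_u-T^\dagger\alpha T+W$. These forms are closed, uniformly bounded below, and smooth in $t$ on a common domain. They therefore generate a unitary propagator that preserves this domain [18].

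We remove $P^2/4$ by passing to its interaction picture. Then $W=\sum_\nu\hat W_\nu(t)e^{i\mathbf g_\nu\cdot\mathbf r}$, where the $\hat W_\nu$ commute with $\mathbf r$ and $\mathbf p$ and obey $\sum_\nu\sup_t\|\hat W_\nu\|=w$.

For functions of time we use the norm $\|F\|_\eta^2=\int e^{-2\eta t}\|F(t)\|^2dt$, with a fixed $\eta$ such that $\sqrt\eta>8(\sqrt w+\|\alpha\|)$. After Fourier transformation, $i\partial_t$ becomes $z=E+i\eta$. Put $\kappa=\sqrt{-z}$ with $\operatorname{Re}\kappa>0$.

The free Green function $G_0$ and $G_u=(H_u-z)^{-1}$ are related by

$$G_u=G_0+\gamma\kappa^{-1}\gamma^{\mathsf T},\qquad\gamma=\frac{e^{-\kappa r}}{\sqrt{4\pi}\,r},\qquad\|\gamma\|^2=\frac1{2\operatorname{Re}\kappa}\le\frac{|\kappa|}\eta .\tag{C1}$$

Here $\gamma^{\mathsf T}$ denotes integration against $\gamma$. We also have $TG_u=\kappa^{-1}\gamma^{\mathsf T}$ and $G_uT^\dagger=\gamma\kappa^{-1}$. Duhamel's formula reads

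$$\Psi=\phi+G_u(T^\dagger\alpha T-W)\Psi,\qquad\phi=1_{t>0}\,e^{-iH_ut}\Psi(0).\tag{C2}$$

Introduce the norm $\|\Psi\|_*=\eta^{1/2}\|\Psi\|_\eta+\||\kappa|^{1/2}T\Psi\|_\eta$. Its second term is the Sobolev $H^{1/4}$ norm of $e^{-\eta t}T\Psi$. Equation (C1) and $\|G_u\|\le1/\eta$ give

$$\|G_uF\|_*\le2\eta^{-1/2}\|F\|_\eta,\qquad\|G_uT^\dagger f\|_*\le2\eta^{-1/4}\|f\|_\eta .$$

The operator in Eq. (C2) thus has norm at most $2w/\eta+2\|\alpha\|/\sqrt\eta<1/2$, for every $\omega$.

We use the standard fact that multiplication by the indicator of an interval or half-line is bounded on $H^{1/4}$ [19]. The cosine transform gives $Te^{-iH_ut}\Psi(0)=\int_0^\infty e^{-ik^2t}\hat\phi(k)\,dk$ with $\hat\phi\in L^2$. The part with $k>1$ lies in $H^{1/4}$ by Plancherel's theorem. The part with $k<1$ is bounded and has a bounded derivative. Hence $\|\phi\|_*\le C\|\Psi(0)\|$, and so $\|\Psi\|_*\le C\|\Psi(0)\|$.

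The same bound holds for $\psi$ and $\bar\psi$. It extends Eq. (C2), and the norm identities below, from the form domain to all initial states.

**Averaging the potential.** The difference $\psi-\bar\psi$ solves Eq. (C2) with $\bar\alpha$ in place of $\alpha$, and with $-G_u(W-\langle W\rangle)\bar\psi$ in place of $\phi$. This source is a sum of terms $G_ue^{-im\omega t}F_m$ with $m\ne0$. The $F_m$ are independent of $\omega$ and $\sum_m\|F_m\|_\eta<\infty$.

Evaluated at $z+m\omega$, the operators $G_u$ and $|\kappa|^{1/2}\kappa^{-1}\gamma^{\mathsf T}$ are uniformly bounded and tend strongly to zero. For the first this follows from the spectral theorem. For the second it is immediate on functions of compact support in $\mathbf r$, which are dense.

Dominated convergence gives $\|\psi-\bar\psi\|_*\to0$. Differentiating the norm then shows that

$$\|\psi(t)-\bar\psi(t)\|^2\le4w\|\Psi(0)\|\int_0^t\|\psi-\bar\psi\|\,dt'\to0 .\tag{C3}$$

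**Eliminating the potential.** Put $\chi=\Psi-\psi$, $d=T\chi$ and $f=(\alpha-\bar\alpha)T\psi$. Then $\chi=G_u[T^\dagger(\alpha d+f)-W\chi]$. Equation (C1) gives $\chi=(1+G_0W)^{-1}\gamma d$ and

$$(\kappa+\Sigma-\alpha)\,d=f,\qquad\Sigma=\gamma^{\mathsf T}W(1+G_0W)^{-1}\gamma .\tag{C4}$$

Although $\gamma$ is unbounded at large $E$, the operator $\Sigma$ is bounded. To show this we use an estimate of the type employed by Journé, Soffer and Sogge [20]. Since $\gamma=\sqrt{4\pi}\,G_0\delta(\mathbf r)$,

$$\Sigma=4\pi\sum_{m\ge1}(-1)^{m-1}\langle\mathbf r{=}0|G_0(WG_0)^m|\mathbf r{=}0\rangle .$$

In the time domain, each term contains a product of plane waves and free propagators of total duration $s$. Moving the plane waves to the left turns this product into $e^{-ip^2s}$ times a translation, a boost and a phase. Its kernel therefore has modulus $(4\pi s)^{-3/2}$ everywhere.

The intermediate times and the sums over $\nu$ contribute at most $(ws)^m/m!$. Young's inequality gives

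$$\|\Sigma\|\le\int_0^\infty\frac{e^{-\eta s}(e^{ws}-1)}{\sqrt{4\pi}\,s^{3/2}}\,ds=\sqrt\eta-\sqrt{\eta-w}\le\sqrt w .\tag{C5}$$

The delta functions here can be replaced by normalized Gaussians, for which the same bound holds. Matrix elements between $H^{1/4}$ functions converge as the width tends to zero, by Eq. (C1).

Since $\|\kappa^{-1}\|\le\eta^{-1/2}$, Eqs. (C4) and (C5) yield

$$d=\kappa^{-1}f+\kappa^{-1}(\alpha-\Sigma)d,\qquad\|d\|_\eta\le2\|\kappa^{-1}f\|_\eta .\tag{C6}$$

**The leading term.** The function $\chi$ obeys the exact Schrödinger equation with the source $-T^\dagger f$. Therefore

$$\|\chi(t)\|^2=2\operatorname{Im}\int_0^t(f,d)\,dt'=2\operatorname{Im}(f^\sharp,d)_\eta,\qquad f^\sharp=1_{[0,t]}\,e^{2\eta t'}f .$$

Write $f=(\alpha-\bar\alpha)Q$ and $f^\sharp=(\alpha-\bar\alpha)Q^\sharp$, with $Q=T\psi$ and $Q^\sharp=1_{[0,t]}e^{2\eta t'}Q$. Both $Q$ and $Q^\sharp$ converge in the weighted $H^{1/4}$ norm as $\omega\to\infty$.

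Split each into a low part with $|E|<\omega/2$ and a high part. By this convergence, the high parts have norm $o(\omega^{-1/4})$. Multiplication by $\alpha-\bar\alpha$ moves the low parts to $|E|\ge\omega/2$, where $|\kappa|^{-1}\le\sqrt{2/\omega}$. Hence $\|\kappa^{-1}f\|_\eta$ and $\|(\kappa^\dagger)^{-1}f^\sharp\|_\eta$ are both $o(\omega^{-1/4})$.

Equation (C6) now gives

$$(f^\sharp,d)_\eta=(f^\sharp,\kappa^{-1}f)_\eta+o(\omega^{-1/2}).$$

The same bounds allow us to drop the high parts, with a further error $o(\omega^{-1/2})$. Different harmonics $\alpha_n$ then have disjoint frequency supports.

For $|E|<\omega/2$ and $n\neq0$, the factor $\sqrt\omega\,(-E-n\omega-i\eta)^{-1/2}$ is bounded by $\sqrt2$. It tends to $i/\sqrt n$ for $n>0$, and to the real number $1/\sqrt{|n|}$ for $n<0$. Dominated convergence gives

$$\sqrt\omega\,\|\chi(t)\|^2\to2\sum_{n>0}\frac1{\sqrt n}\int_0^t\|\alpha_nT\bar\psi\|^2dt' .$$

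This is Eq. (19). Together with Eq. (C3) it proves Eq. (18).
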